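# Inflation after the loop quantum bounce: many fields, general potentials and shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bounce of loop quantum cosmology (LQC) throws the inflaton up its potential, which suggests that inflation needs no tuning. So far the evidence has come from particular potentials. We prove an explicit lower bound on the duration of inflation, with Bianchi I shear included. It holds for any number of fields, any simply connected field space of nonpositive curvature, any potential that flattens at large field values, and any bounded prior in the contracting branch. For isotropic $\alpha$-attractors of height $V_\infty$, fewer than $M$ e-folds occur with probability at most $C\exp[-c\,(\rho_c/V_\infty)^{2/(3\sqrt\alpha)}/M]$. The exponent is sharp for the one-field T-model. In a realistic example, the probability of fewer than 60 e-folds is below $10^{-23000}$, and the bounce is almost certainly unobservable. Shear can reverse the conclusion, and for the T-model we find the threshold up to logarithms.

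## 1. The bounce forces inflation

LQC applies the methods of loop quantum gravity to homogeneous spacetimes. Its effective equations replace the Big Bang by a bounce at a density bounded by a critical value $\rho_c$ [2]. Barrau [1] argued that this makes inflation nearly unavoidable: contraction amplifies a massive scalar field, and the ensuing expansion freezes it high on its potential.

Several studies support this picture. For the quadratic potential and a measure set at the bounce, Ashtekar and Sloan found a failure probability of a few parts in a million [3]. Simulations started in the contracting branch give about 140 e-folds [4, 5]. They also show that shear shortens inflation and that a plateau lengthens it [6, 7]. Analytic estimates exist for $\alpha$-attractors [8], and recent work treats other parameters and couplings [9] and specific multi-field models [10]. We know of no proved bound covering general potentials, several fields or shear.

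Our argument has three steps. The bounce moves the field a large distance along an almost straight path, so at least one end of the path lies far out. Friction then forces either a long deflation before the bounce or a long inflation after it. Finally, Liouville's theorem makes a long deflation very improbable. This last idea is the time reverse of the $e^{-3N}$ suppression found by Gibbons and Turok [11], and the underlying volume weighting is explained in [12].

### The model

Set $8\pi G=1$. Let $a$ be the mean scale factor, $v=a^3$ and $H=\dot a/a$. The field $\phi$ takes values in a $d$-dimensional complete, simply connected manifold of nonpositive curvature. Write $|\phi|$ for its distance from a fixed origin. For a $C^2$ potential $V\ge0$,

$$D_t\dot\phi+3H\dot\phi+\nabla V=0,\qquad \rho=\tfrac12|\dot\phi|^2+V,\qquad \dot\rho=-3H|\dot\phi|^2 .$$

It follows that

$$\frac{d(\rho v^2)}{d\ln v}=2Vv^2\ge0. \tag{1}$$

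We discard the null set of solutions with $\rho\equiv0$.

Effective Bianchi I LQC is a smooth Hamiltonian system with three holonomy angles $h_i$. Linsefors and Barrau [13, Eqs. (23), (24), (31)] showed that $h_i-h_j\propto1/v$ and that

$$H^2=\sigma_Q^2+\frac\rho3-\frac3{\rho_c}\Big(\frac32\sigma_Q^2+\frac\rho3\Big)^2,\qquad \sigma_Q^2=\frac{\rho_c}{54}(9-\nu^2),\qquad \nu=\Big|\sum_je^{ih_j}\Big|.$$

This equation factorizes:

$$3H^2=\frac{(\rho+\rho_a)\,g}{\rho_c},\qquad g=\rho_m-\rho, \tag{2}$$

where $\rho_a=\rho_c(3-\nu)(\nu+1)/12$ and $\rho_m=\rho_c(\nu+3)(\nu-1)/12$ depend only on $v$. The shear density is $\rho_\sigma=\frac{\rho_c}{18}\sum_{i<j}(h_i-h_j)^2\propto v^{-2}$.

We start in the classical region, where all $|h_i-h_j|<\pi$. As $v$ decreases, $\nu$ decreases, and it equals 1 when the largest difference equals $\pi$. There (2) would give $H^2<0$, so solutions stay in this region. Using $1\le\nu\le3$ and $4\theta^2/\pi^2\le2-2\cos\theta\le\theta^2$ for $|\theta|\le\pi$, we get

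$$0.3\,\rho_\sigma\le\rho_a\le\rho_\sigma,\qquad \rho_c-\tfrac94\rho_\sigma\le\rho_m\le\rho_c,\qquad \rho_m'\ge0 . \tag{3}$$

Here primes denote $d/dv$, and $v\rho_a'$ and $v\rho_m'$ are $O(\rho_\sigma)$. Differentiating (2) gives

$$\dot g=3H(|\dot\phi|^2+v\rho_m'),\qquad 2\rho_c\dot H=(\rho+\rho_a)(|\dot\phi|^2+v\rho_m')-g\,(|\dot\phi|^2-v\rho_a'). \tag{4}$$

The second identity extends by continuity to a time at which $H$ first vanishes.

We make two assumptions on the potential.

**(A)** There are constants $r_0,V_0>0$ and a positive, continuous, nonincreasing function $\lambda$ such that $V\ge V_0$ and $|\nabla V|\le\lambda(|\phi|)V$ for $|\phi|\ge r_0$.

**(B)** There is a density $\rho_1\ge2V_0$ with $L:=\ln(\rho_c/\rho_1)\ge5$, such that $V\le\rho_1/2$ and $|\nabla V|\le\rho_1/2$ for $|\phi|\le3L$.

A state has *low energy* if $\rho\le\rho_1$ and $\rho_\sigma\le\rho_1$. With $\kappa^2=1-4\rho_1/\rho_c$, such a state satisfies

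$$\kappa^2(\rho+\rho_a)\le3H^2\le\rho+\rho_\sigma. \tag{5}$$

We measure inflation by the quantity that solves the horizon problem. Let $N$ be the supremum of $\ln[(aH)(t')/(aH)(t)]$ over times $t\le t'$ in the expanding low-energy regime. Super-inflation near the bounce is therefore not counted. Define

$$\mathcal N(r)=\kappa^2\!\int_{r_0}^r\frac{dr'}{\lambda(r')},\qquad w_1=\operatorname{arccosh}\sqrt{\frac{\rho_1}{V_0}},\qquad \delta=\sqrt{\frac23}\,\frac{w_1}\kappa,\qquad \Delta_s=\sqrt{\frac2{3(1+s)}}\,(L-1)-2\delta .$$

### The main result

**Theorem 1.** *Assume (A) and (B). At a volume $v_{\rm in}$ in the contracting branch, let $(\phi,\dot\phi)$ have a probability density bounded by $f$ and supported in $\{|\phi|\le r_0,\ \rho\le\rho_1\}$. Take $s\in[0,4/9]$ and $r_0<y<\Delta_s-r_0$, and suppose that the initial shear satisfies*

$$2\rho_\sigma^{\rm in}\,e^{6\mathcal N(y)}\le s\rho_1 . \tag{6}$$

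*Then, outside an event of probability at most*

$$f\,\omega_d\,(2\rho_1)^{d/2}\,\mathrm{Vol}\{|\phi|\le y+\delta\}\;e^{-3d\,\mathcal N(y)}, \tag{7}$$

*the universe bounces exactly once, then expands by at least $\mathcal N(\Delta_s-y)$ e-folds with $\rho\ge V_0$, and*

$$N\ge\mathcal N(\Delta_s-y)-w_1 .$$

*Here $\omega_d$ is the volume of the Euclidean unit ball.*

No slow-roll approximation is made. The three steps of the argument are the following lemmas.

**Lemma 1 (friction).** *If an expanding low-energy solution has $|\phi|\ge y+\delta$ with $y>r_0$, then $|\phi|>r_0$ until at least $\mathcal N(y)$ further e-folds have elapsed. The same holds backwards in time for a contracting low-energy solution.*

*Proof.* Where $|\phi|\ge r_0$, define $w\in[0,w_1]$ by $\cosh^2w=\rho/V$. Then $|\dot\phi|=\sqrt{2\rho}\tanh w$, and $w$ is locally Lipschitz in time. Differentiating $\ln\cosh w=\frac12\ln(\rho/V)$ gives, almost everywhere,

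$$\dot w\le-3H\tanh w+\sqrt{\rho/2}\;\lambda(|\phi|).$$

(On the set where $w=0$, one has $\dot w=0$ almost everywhere.) Put $Y=|\phi|-\sqrt{2/3}\,w/\kappa$, so that $Y\ge y$ initially. While $Y>r_0$, (5) and the monotonicity of $\lambda$ give

$$\dot Y\ge\Big(\frac{\sqrt6H}\kappa-\sqrt{2\rho}\Big)\tanh w-\frac{\sqrt{\rho/3}}\kappa\,\lambda(|\phi|)\ge-\frac{H\lambda(Y)}{\kappa^2}.$$

Thus $d\mathcal N(Y)/d\ln a\ge-1$. Since $|\phi|\ge Y$, the claim follows. The field equation and (5) are invariant under time reversal. ∎

**Lemma 2 (Liouville).** *While $H\ne0$, evolution from volume $v_1$ to volume $v_2$ multiplies volumes in $(\phi,\dot\phi)$ by $(v_1/v_2)^d$.*

*Proof.* Use $v$ as time and put $p=v\dot\phi$, so that $\rho=|p|^2/2v^2+V$. On a given branch, $H$ is a function of $\rho$ and $v$. In canonical coordinates,

$$\frac{d\phi}{dv}=\frac{\partial_p\rho}{3H},\qquad \frac{dp}{dv}=-\frac{\partial_\phi\rho}{3H}.$$

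These are Hamilton's equations for $\int d\rho/(3H)$, so the volume in $(\phi,p)$ is conserved. ∎

**Lemma 3 (crossing).** *Let $s\in[0,4/9]$. Suppose a contracting solution reaches $\rho=\rho_1$ at a time $t_-$ with $\rho_\sigma\le s\rho_1/2$ and $|\phi|\le\sqrt{2/3}\,L$. Then it bounces once and returns to $\rho=\rho_1$ at a time $t_+$, with $\rho_\sigma\le s\rho_1$ and*

$$\operatorname{dist}\big(\phi(t_-),\phi(t_+)\big)\ge\Delta_s+2\delta .$$

*Proof.* Suppose first that the bounds in (B) hold everywhere. Then $|\dot\phi|^2\ge\rho$ whenever $\rho\ge\rho_1$.

*Shear.* By (1), $d\ln(\rho v^2)=-\frac V{\rho-V}\,d\ln\rho$. During contraction, $\ln(\rho v^2)$ therefore drops by at most

$$\int_{\rho_1}^\infty\frac{\rho_1/2}{\rho-\rho_1/2}\,\frac{d\rho}\rho=\ln2 .$$

During expansion it does not drop. Hence $\rho_\sigma\le s\rho$ throughout. Now (3) gives $\rho_m\ge\rho_c-\rho\ge\rho_c-\rho_m$, so $\rho_m\ge\rho_c/2$.

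*Bounce.* During contraction, (2) and (4) give $\dot g\le-\mathrm{const}\sqrt g$. So $g$ vanishes in finite time, at a density $\rho_B\ge\rho_c/2$, and there $\dot H>0$. Afterwards $g$ increases, $H$ stays positive, and $\rho$ returns to $\rho_1$ in finite time. On both sides of the bounce $\rho_m\ge\rho_B$, so

$$\rho(\rho_B-\rho)/\rho_c\le3H^2\le(1+s)\rho .$$

*Length.* The arc length in field space is $d\ell=|d\rho|/(3|H||\dot\phi|)$. Therefore

$$\frac{|d\rho|}{\sqrt{6(1+s)}\;\rho}\le d\ell\le\sqrt{\frac{\rho_c}3}\,\frac{|d\rho|}{\rho\sqrt{\rho_B-\rho}} . \tag{8}$$

Each half of the path has length at most $\sqrt{2/3}\,(L+\ln4)$. The field thus stays in $|\phi|\le\sqrt{2/3}\,(3L+2\ln4)<3L$.

This removes our initial supposition. Compose $V$ with a smooth, 1-Lipschitz radial map into the ball of radius $3L$ that fixes the smaller ball just found. The new potential obeys (B) everywhere, and its solution solves the original equations on $[t_-,t_+]$.

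*Bending.* The geodesic curvature of the path is at most $|\nabla V|/|\dot\phi|^2\le\rho_1/2\rho$. Let $\vartheta(\ell)$ be its integral from the bounce, negative before the bounce. We have

$$\int_\rho^{\rho_B}\frac{dx}{x^2\sqrt{\rho_B-x}}\le\frac{2\sqrt{\rho_B-\rho}}{\rho_B\,\rho},$$

as one checks by differentiating both sides. With (8), this gives $|\vartheta|\le\sqrt{2/3}\,\rho_1/\rho$.

*Chord.* We need a form of Schur's bow lemma (see [14] for nonpositive curvature), which has a short direct proof. Let $R(\ell)$ be the distance from $\phi(t_-)$, and let $\chi$ be the angle between the path and $\nabla R$. Then $dR/d\ell=\cos\chi$. Hessian comparison gives $\operatorname{Hess}R\ge1/R$ on the directions orthogonal to $\nabla R$. Hence, almost everywhere,

$$\frac{d\chi}{d\ell}\le\frac{d\vartheta}{d\ell}-\frac{\sin\chi}R .$$

In particular, $\chi<\pi$ and $\psi:=\max(\chi-\vartheta,0)\le|\vartheta(t_-)|<\pi/2$. Where $\psi>0$,

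$$\frac{d(R\cos\psi)}{d\ell}\ge\cos\chi\cos\psi+\sin\chi\sin\psi=\cos\vartheta .$$

Where $\psi=0$, the derivative is $\cos\chi\ge\cos\vartheta$ almost everywhere. Integrating, and using (8) and $\cos\vartheta\ge1-\rho_1^2/3\rho^2$,

$$R(t_+)\ge\frac2{\sqrt{6(1+s)}}\Big(\ln\frac{\rho_B}{\rho_1}-\frac16\Big)\ge\sqrt{\frac2{3(1+s)}}\,(L-1).\qquad∎$$

**Proof of Theorem 1.** Follow the contraction until $\rho=\rho_1$ or until $\mathcal N(y)$ e-folds have elapsed, whichever comes first. By (6), $\rho_\sigma\le s\rho_1/2$ throughout. At the stopping time $|\phi|\le y+\delta$, since otherwise Lemma 1, run backwards, would give $|\phi|>r_0$ initially.

The solutions that complete $\mathcal N(y)$ e-folds first end in the set $\{|\phi|\le y+\delta,\ |\dot\phi|\le\sqrt{2\rho_1}\}$. By Lemma 2, their probability is at most (7).

Lemma 3 applies to all other solutions, because $y+\delta\le\sqrt{2/3}\,L$. The triangle inequality gives $|\phi(t_+)|\ge(\Delta_s-y)+\delta$. By Lemma 1, there follow $\mathcal N(\Delta_s-y)$ e-folds with $\rho\ge V_0$. By (5), $\ln H$ meanwhile drops by at most

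$$\frac12\ln\frac{(1+s)\rho_1}{\kappa^2V_0}\le\frac12\ln\frac{2\rho_1}{V_0}\le w_1 .\qquad∎$$

### Starting in the remote past

In asymptotic statements we fix $V$ and the prior and let $\rho_c$ grow. After rescaling time, this is the same as lowering the potential. The constants $c,C$ do not depend on $\rho_c$ or on the size of the shear.

**Lemma 4.** *Suppose also that $V$ is $C^3$ and vanishes only at the origin, where it has a nondegenerate minimum. There is a constant $\rho_*<V_0$, depending only on $V$ and the field metric, such that $v\rho$ changes by less than a factor 2 on any stretch of a solution with $\rho,\rho_\sigma\le\rho_*$.*

*Proof.* Let $W=\nabla(|\phi|^2/2)$ and $E=v(\rho+\frac32H\langle W,\dot\phi\rangle)$. The field equation gives

$$\dot E=\tfrac32v\Big[H\big(2V-\langle W,\nabla V\rangle\big)+H\big(\langle\nabla_{\dot\phi}W,\dot\phi\rangle-|\dot\phi|^2\big)+\dot H\langle W,\dot\phi\rangle\Big].$$

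At small density $|\phi|=O(\sqrt\rho)$, so the two round brackets are $O(\rho^{3/2})$. By (3)–(5), $H^2\asymp\rho+\rho_\sigma$ and $\dot H=O(H^2)$. Therefore

$$E=v\rho\,\big(1+O(|H|)\big),\qquad \frac{d\ln E}{d\ln v}=O(|H|).$$

For small $\rho_*$, $E/v$ decreases at least like $v^{-1/2}$. So $|H|\le C\sqrt{\rho_*}\,(v_0/v)^{1/4}$, where $v_0$ is the smallest volume on the stretch. The total change of $\ln(v\rho)$ is then $O(\sqrt{\rho_*})$. ∎

Now take a prior supported in $\rho\le\rho_{\rm in}<\rho_*/2$, with density at most $F\rho_{\rm in}^{-d}$. This includes the uniform oscillation phases of [4], if the amplitudes have a bounded density on a fixed relative range. Evolve it to $v_0=2v_{\rm in}\rho_{\rm in}/\rho_*$, where the shear is

$$\rho_\sigma(v_0)=\rho_\sigma^{\rm in}\,\frac{\rho_*^2}{4\rho_{\rm in}^2}. \tag{9}$$

If this is at most $\rho_*$, Lemmas 2 and 4 show that the evolved prior is supported in $\rho\le\rho_*$ and has density at most $F(2/\rho_*)^d$. Theorem 1 therefore applies uniformly as $\rho_{\rm in}\to0$, with (9) as the initial shear.

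### Consequences

The $\alpha$-attractors [15] have the field metric $6\alpha\,dz^2/(1-|z|^2)^2$ on the unit ball. Put

$$\beta=\sqrt{\frac2{3\alpha}},\qquad \Omega=\Big(\frac{\rho_c}{\rho_1}\Big)^{2/(3\sqrt\alpha)},\qquad \varepsilon=\sqrt{\frac{\rho_\sigma^{\rm in}}{\rho_1}} .$$

**Corollary.** *Let $V\ge0$ be any $C^2$ function on the closed ball that is positive on the boundary, and take a prior as in Theorem 1. Without shear, for all $M\ge1$,*

$$P(N<M)\le Ce^{-c\,\Omega/M}. \tag{10}$$

*With shear and $\varepsilon<1/2$,*

$$P(N<M)\le C\big(\varepsilon\ln(1/\varepsilon)\big)^d+C\exp\big(-c\,\Omega^{3/\sqrt{13}}/M\big). \tag{11}$$

*Proof.* Since $1-|z|^2\le4e^{-\beta|\phi|}$, (A) holds with $\lambda(r)=\lambda_0e^{-\beta r}$, and (B) holds with a fixed $\rho_1$. So $\mathcal N(r)\asymp e^{\beta r}$ for $r\ge r_0+1$, and $e^{\beta\Delta_0}\asymp\Omega$. The volume in (7) is at most $Ce^{d\beta y}$.

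Choose $y$ with $\mathcal N(\Delta_s-y)=M+w_1$. For $s=0$ this gives $e^{\beta y}\asymp\Omega/M$, and (10) follows. For (11), take $s=4/9$, for which $e^{\beta\Delta_s}\asymp\Omega^{3/\sqrt{13}}$, and decrease $y$ if necessary until (6) holds. In both cases the bound is trivial when $y<r_0+1$. ∎

Theorem 1 also covers unbounded potentials. For $V=\frac12\sum m_i^2\phi_i^2$ on $\mathbb R^d$, take $\lambda=p/r$ with $p=2m_{\max}/m_{\min}$, and $\rho_1=O(\ln^2\rho_c)$. Then $\delta=O(\ln L)$. Without shear, $N\ge(1-o(1))L^2/3p$ with probability tending to one. For fixed $M$, $P(N<M)\le\exp[-(1-o(1))\,dL^2/p]$.

For explicit numbers, take $V=V_\infty\tanh^2(|\phi|/\sqrt6)$ on $\mathbb R^d$, so that $\beta=\sqrt{2/3}$. Use $\rho_c=259$, which is 0.41 Planck densities, and the CMB normalization $V_\infty=1.2\times10^{-10}$. Choose $\rho_1=2V_\infty$, $V_0=V_\infty/2$, $\cosh\beta r_0=3$ and $\lambda=2\beta/\sinh\beta r$. Then

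$$\mathcal N(r)=\tfrac34\kappa^2(\cosh\beta r-3),\quad L>27.7,\quad w_1<1.32,\quad \delta<1.08,\quad \beta\Delta_0>16,\quad \beta\Delta_{4/9}>13 .$$

Let the prior be uniform on $\{\rho\le V_0\}$. This set contains an ellipsoid of volume $\omega_{2d}(3V_\infty)^{d/2}$. Since $\omega_d^2\le2^d\omega_{2d}$, (7) is at most $[2.31\,(y+\delta)\,e^{-3\mathcal N(y)}]^d$. Without shear, this gives:

| $\beta y$ | guaranteed inflation | probability of an exception |
|---|---|---|
| 10.8 | $N>60$ | $<10^{-23000\,d}$ |
| 8 | $N>1100$ | $<10^{-1400\,d}$ |
| 3.5 | $N>10^5$ | $<10^{-12\,d}$ |

With shear, take $s=4/9$ and the largest $y\le5/\beta$ allowed by (6). Then

$$P(N\le1100)\le\Big(25\sqrt{\rho_\sigma^{\rm in}/V_\infty}+10^{-68}\Big)^d . \tag{12}$$

## 2. Inflation hides the bounce

The second proposal of [1] was that inflation could make the bounce visible in the CMB. The tensor spectrum departs from its usual form below a wavenumber set by the bounce, of order $k_B=a_B\sqrt{\rho_c}$ [16]. It is known that a long inflation removes this feature from view [7], and we can now bound the chance that it stays visible.

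In the example above, outside the event bounded in (12), the universe expands by more than 1100 e-folds before inflation ends. Today $\sqrt{\rho_c}/H<e^{142}$. Whatever the reheating history, it follows that

$$k_B/(aH)_{\rm today}<e^{-950}.$$

So (12) also bounds the probability that $k_B$ lies in the observable range.

Theorem 1 leaves two ways to shorten inflation: a long deflation, or shear. For the one-field T-model, both occur about as often as our bounds allow.

**Theorem 2.** *Let $d=1$ and $V=V_\infty\tanh^2(\beta\phi/2)$, and let $L$ be large. Take a prior as in Theorem 1 whose density is bounded below near $\phi=\dot\phi=0$. There is a constant $M_0$, independent of $\rho_c$, with the following properties.*

*(a) Without shear, $P(N<M)\ge c\,e^{-C\Omega/M}$ for $M_0\le M\le\Omega$. Moreover, $N/\Omega$ and $\Omega/N$ are bounded in probability.*

*(b) Suppose the three $h_i$ are distinct, and let the constants depend on the ratios of their differences. Then $P(N\le M_0)\ge c\,\varepsilon/L^2$ for $0<\varepsilon<1$. Moreover, every solution that starts with*

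$$\rho\le\rho_{\rm in},\qquad 4L^4\rho_{\rm in}^2/\rho_*\le\rho_\sigma^{\rm in}\le\rho_*$$

*has $N\le M_0$.*

We first prove a converse of Lemma 1. We take $\rho_*$ small enough that the prior density is bounded below on $\{\rho\le\rho_*\}$.

**Lemma 5.** *In the T-model, an expanding low-energy solution starting at $\phi_1$ reaches $\rho,\rho_\sigma\le\rho_*$ within $Ce^{\beta|\phi_1|}$ e-folds. Between any two times after the start, $\ln(aH)$ increases by at most $Ce^{\beta|\phi_1|}$.*

*Proof.* While $\rho\ge\rho_*$, $H$ lies between two positive constants. So $\int\dot\phi^2dt$ and $\int\rho_\sigma dt$ are bounded, and by (4) so is $\int|\dot H|dt$. The quantity

$$Z=\phi+\frac{\dot\phi}{3H}+\int\frac{\dot\phi\,\dot H}{3H^2}\,dt$$

therefore differs from $\phi$ by at most a constant $C_1$. It satisfies $dZ/d\ln a=-V_{,\phi}/3H^2$. For $|Z|\ge C_1+1$, this gives $d|Z|/d\ln a\le-ce^{-\beta|Z|}$. Within $Ce^{\beta|\phi_1|}$ e-folds, the field is thus confined to a fixed interval, on which $\phi V_{,\phi}\ge cV$.

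Suppose that $\rho\ge\rho_*$ for a further time $T$. Integrate

$$\frac{d}{dt}(\phi\dot\phi)=\dot\phi^2-3H\phi\dot\phi-\phi V_{,\phi}$$

and apply the Cauchy–Schwarz inequality. This gives $\rho_*T\le\int\rho\,dt\le C(1+\sqrt T)$, so $T\le C$. The shear also falls below $\rho_*$ within a bounded number of e-folds.

Finally, $H^2\asymp\rho+\rho_\sigma$ cannot grow by more than a constant factor. Once $\rho,\rho_\sigma\le\rho_*$, Lemma 4 shows that the same is true of $a^2H^2$. ∎

**Proof of Theorem 2(a).** For $\rho\ge\rho_1$ the field moves monotonically, with

$$|d\phi|=\frac{|d\rho|}{\sqrt{6\rho(\rho-V)(1-\rho/\rho_c)}} .$$

Between $\rho_1$ and any density in $[\rho_c/4,\rho_c]$, it therefore travels $L/\sqrt6+O(1)$. As in Lemma 3, $\rho v^2$ changes by at most a factor 2, so $v$ changes by a factor of order $e^{L/2}$.

Take $0\le r\le\sqrt{2/3}\,L$. Let $S$ be the set of contracting states at a volume $v_1$ with

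$$\sqrt{\rho_c/2}\le\dot\phi\le\sqrt{\rho_c},\qquad |\phi+L/\sqrt6-r|\le1 .$$

Its area is at least $c\sqrt{\rho_c}$. These solutions have $\phi(t_+)=r+O(1)$ and $\phi(t_-)=r-\sqrt{2/3}\,L+O(1)$. By Lemma 5, $N\le Ce^{\beta r}$. By the time reverse of Lemma 5, they have $\rho\le\rho_*$ at least $n=C\Omega e^{-\beta r}$ e-folds before $t_-$.

Choose $v_{\rm in}/v_1=Ce^{L/2+3n}$ with $C$ large. At $v_{\rm in}$, the set $S$ then lies in $\{\rho\le\rho_*\}$, and by Lemma 2 it has area at least $ce^{-3n}$. Taking $e^{\beta r}$ to be a small multiple of $M$ proves the lower bound.

On the good event of Theorem 1, $|\phi(t_+)|\le\sqrt{2/3}\,L+y+O(1)$, so $N\le C\Omega e^{\beta y}$. With (7) and (10), this proves the last claim. ∎

**Proof of Theorem 2(b).** We first show that $N\le M_0$ if $\rho\le\rho_1/L^2$ at the contracting time when $\rho_\sigma=\rho_1$. At that time $|\phi|\le C$. By (1), $\rho\le\rho_\sigma/L^2$ for the rest of the contraction, and $\rho\le\rho_\sigma/L^2+V_\infty$ during expansion.

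Where $\rho_\sigma\le\rho_c/5$, (3) gives $g\ge\rho_c/3$. Where $\rho_\sigma\ge\rho_c/5$, the differences $\theta_{ij}=|h_i-h_j|$ range over a compact set on which

$$v\frac{d\nu^2}{dv}=2\sum_{i<j}\theta_{ij}\sin\theta_{ij}>0 .$$

The sum stays positive when the largest difference equals $\pi$, because the $h_i$ are distinct. Hence $v\rho_m'\ge c\rho_c$ on this set. By (4), the solution bounces at some volume $v_B$, and on both sides $g\ge c\rho_c\min\{1,\ln(v/v_B)\}$.

From (2) and (3) we get $H^2\ge c\rho_\sigma\min\{1,\ln(v/v_B)\}$. Over the period with $\rho_\sigma\ge\rho_1$, it follows that

$$\int\sqrt{\rho_\sigma}\,dt\le CL,\qquad \int dt\le C .$$

Since $|\dot\phi|\le\sqrt{2\rho_\sigma}/L+\sqrt{2V_\infty}$, the field moves a bounded distance. It enters the expanding low-energy regime with $|\phi|\le C$, and Lemma 5 gives $N\le M_0$.

The states with $\rho\le\rho_1/L^2$ fill an area at least $c/L^2$. Evolving them back to $v_{\rm in}$ lowers $\rho$ and multiplies their area by $\varepsilon$. This proves the probability bound.

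For the last claim, Lemma 4 gives $\rho\le2\rho_{\rm in}\sqrt{\rho_*/\rho_\sigma^{\rm in}}\le\rho_*/L^2$ when $\rho_\sigma$ reaches $\rho_*$. By (1), the inequality $\rho\le\rho_\sigma/L^2$ persists until $\rho_\sigma=\rho_1$, so the case just treated applies. ∎

For the T-model started in the remote past, the outcome is therefore decided by

$$\xi=\frac{\rho_\sigma^{\rm in}\,V_\infty}{\rho_{\rm in}^2}.$$

By (9) and (11), a long inflation is nearly certain when $\xi\ll1$. By Theorem 2(b), it is impossible when $\xi\ge CL^4$. In particular, any fixed positive initial ratio $\rho_\sigma/\rho$ with distinct $h_i$ prevents it as $\rho_{\rm in}\to0$.

## 3. The bounce and inflation, for better or for worse

The first claim of [1] is now a theorem for a wide class of models. When shear is small, a potential that flattens in every direction leads to inflation, whatever bounded prior is chosen in the contracting branch. The failure bound improves exponentially with the number of fields. The second claim fares less well, since for the plateau potential considered the same estimate puts the bounce out of sight. In that model, a detection would point to substantial shear before the bounce.

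Several questions remain open. Potentials with an exponential wall, such as Starobinsky's, satisfy (A) only with a large $\lambda$, and Theorem 1 says nothing useful about them. The simulations of [7] indicate that they have a branch with little inflation. Theorem 2 is proved only for one field, its constants are not computed, and a factor $L^4$ separates the two sides of the shear threshold. Finally, all our results concern the homogeneous effective equations. Inhomogeneities and quantum backreaction during contraction are not controlled here.

## References

1. A. Barrau, *Inflation and Loop Quantum Cosmology*, PoS ICHEP2010 (2010).
2. A. Ashtekar and P. Singh, Class. Quantum Grav. 28 (2011) 213001.
3. A. Ashtekar and D. Sloan, arXiv:0912.4093 and arXiv:1103.2475.
4. L. Linsefors and A. Barrau, arXiv:1301.1264.
5. S. Bedić and G. Vereshchagin, arXiv:1807.06554.
6. L. Linsefors and A. Barrau, arXiv:1405.1753.
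7. K. Martineau, A. Barrau and S. Schander, arXiv:1701.02703.
8. G. L. L. W. Levy and R. O. Ramos, arXiv:2404.10149.
9. K. Xiao, A. Mohammadi and H. Tan, arXiv:2608.01581; R. Roy, G. Otalora, J. Saavedra and S. Capozziello, arXiv:2603.04182.
10. E. Ranken and P. Singh, arXiv:1203.3449; D. Gupta, M. Sharma, G. S. Vicente, R. O. Ramos and A. Wang, arXiv:2603.10380.
11. G. W. Gibbons and N. Turok, arXiv:hep-th/0609095.
12. A. Corichi and D. Sloan, arXiv:1310.6399; G. N. Remmen and S. M. Carroll, arXiv:1309.2611.
13. L. Linsefors and A. Barrau, arXiv:1305.4516.
14. M. Ghomi, arXiv:2308.15454.
15. R. Kallosh, A. Linde and D. Roest, arXiv:1311.0472.
16. J. Grain, A. Barrau, T. Cailleteau and J. Mielczarek, arXiv:1011.1811.
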